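\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\len}{\varpi_{\E/\F}}
\DeclareMathOperator{\rsupp}{rsupp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A Short Proof of the Length Bounds for $r$-Minimal Rank Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}---Let $\E/\F$ be an extension of finite fields of degree $m$, and let $k\geqslant r+1$. Xu, Kan and Han proved that there is a $k$-dimensional $r$-minimal rank metric code of length $mr+k(r+1)-r^{2}-2r$, and that for $m=3$ the shortest $k$-dimensional minimal codes have length $2k$. We give a short, self-contained proof of both statements. We replace a code by an $\F$-linear map $\E^{k}\to\F^{n}$ which must not vanish on certain $m$-dimensional $\F$-subspaces. The upper bound holds because there are fewer than $|\E|^{n}$ such subspaces, and the matching lower bound comes from one linear dependence. The same arguments show that the minimal length is $(r+1)k$ whenever $m=r+2$, and they extend to infinite fields.

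\section{Introduction}

A linear code is minimal when the support of a non-zero codeword never properly contains that of another. For Hamming metric, interest in this property goes back to Massey's work on secret sharing \cite{Mas}. Chabanne, Cohen and Patey obtained minimal codes by counting in \cite{CCP}, and minimal codes were later identified with cutting blocking sets in \cite{ABN,TQLZ}.

The rank metric theory was started by Alfarano, Borello, Neri and Ravagnani in \cite{ABNR}. Over an extension $\E/\F$ of finite fields of degree $m$, they showed that $k$-dimensional minimal codes of length $m+2k-2$ exist. In \cite{BMN}, Bartoli, Marino and Neri characterized minimality by the second generalized rank weight. In \cite{XKH}, Xu, Kan and Han introduced $r$-minimal codes, for which one compares the supports of $r$-dimensional subcodes. Writing $\len(k,r)$ for the least length of a $k$-dimensional $r$-minimal code, they proved for finite $\E$ and $k\geqslant r+1$ that
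\begin{equation}\label{upper}
\len(k,r)\leqslant mr+k(r+1)-r^{2}-2r
\end{equation}
(see \cite[Theorem 5.4]{XKH}). Combining this with a lower bound, they obtained
\begin{equation}\label{cubic}
\len(k,1)=2k\qquad\text{for $m=3$ and $k\geqslant2$}
\end{equation}
(see \cite[Theorem 5.3, Corollary 5.4]{XKH}). More recently, Giannoni \cite{Gia} showed over finite fields that $\len(k,1)\geqslant2k$ for all $m\geqslant3$, and that $\len(k,r)\leqslant(r+1)k$ if $1\leqslant r\leqslant m-2$, $\gcd(m,r+1)=1$ and $k$ is large. The only earlier proof of \eqref{upper} for all parameters that we know of is the one in \cite{XKH}.

That proof enumerates the $(r+1)$-dimensional $r$-minimal codes through the rank distribution of matrices, estimates the resulting sum, and reaches dimension $k$ by a double count. The cases $r=0$ and $r+1\geqslant m$ are settled separately with cutting blocking sets. The lower bound in \eqref{cubic} rests on a recursion for the dimensions of evasive subspaces, controlled by a sequence of quadratic inequalities (see \cite[Section 5.1]{XKH}). In this paper, we prove \eqref{upper} and \eqref{cubic} from the definitions without any of these steps. Our existence proof is still a union bound, and the saving comes from a different choice of what to count. We proceed as follows.

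In Section 3, after two lemmas of linear algebra in Section 2, we show that an $[n,k]$ $r$-minimal code exists exactly when some $\F$-linear map $\E^{k}\to\F^{n}$ vanishes on no \textit{$r$-obstruction}. By this we mean an $m$-dimensional $\F$-subspace whose $\E$-span has dimension at most $r+1$ (Theorem 3.1, Corollary 3.1).

In Section 4, we prove the two bounds. In Section 4.1, we find an obstruction from a linear dependence, and obtain $\len(k,r)=(r+1)k$ for $m=r+2$ over any field (Theorem 4.1). This contains \eqref{cubic}. In Section 4.2, we prove \eqref{upper} by counting obstructions (Theorem 4.2).

Section 5 contains two supplements, which are not needed for \eqref{upper} or \eqref{cubic}. The bound \eqref{upper} remains true over infinite fields (Proposition 5.1). Over finite fields with $m\geqslant r+2$, it is sharp up to a term independent of $k$ (Proposition 5.2).

\section{Preliminaries}

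Throughout the paper, $\E/\F$ is a field extension of finite degree $m$ with basis $(\omega_1,\dots,\omega_m)$, and $k,r$ are integers with $k\geqslant r+1\geqslant1$. The fields may be infinite unless we say otherwise. We write $A\leqslant_{\F}X$ if $A$ is an $\F$-subspace of $X$, and $\langle A\rangle_{\F}$ for the $\F$-span of $A$, and likewise for $\E$.

\subsection{Rank metric codes}

An \textit{$[n,k]$ code} is a $k$-dimensional $\E$-subspace of $\E^{n}$, and its \textit{subcodes} are its $\E$-subspaces. The \textit{rank support} of $\alpha=\sum_{i}\omega_i\alpha_i\in\E^{n}$, where $\alpha_i\in\F^{n}$, is $\rsupp(\alpha)\triangleq\langle\alpha_1,\dots,\alpha_m\rangle_{\F}$. For $D\leqslant_{\E}\E^{n}$, put
$$\chi(D)\triangleq\sum_{\alpha\in D}\rsupp(\alpha),\qquad\wt(D)\triangleq\dim_{\F}(\chi(D)).$$
The \textit{generalized rank weight} $\mathbf{d}_{s}(C)$ is the least value of $\wt$ on the $s$-dimensional subcodes of $C$.

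\begin{definition}[{\cite[Definition 2.1]{XKH}}]
A code is \textit{$r$-minimal} if it has no $r$-dimensional subcodes $B,D$ with $\chi(B)\subsetneqq\chi(D)$. The least $n$ for which an $[n,k]$ $r$-minimal code exists is denoted by $\len(k,r)$.
\end{definition}

Fix a non-zero $\F$-linear map $\tau:\E\to\F$, and let it act on vectors coordinatewise. For the trace of a Galois extension, part (1) of the next lemma appears in \cite[Section 4]{JP}.

\begin{lemma}
{\bf(1)} For every $D\leqslant_{\E}\E^{n}$, we have $\chi(D)=\tau(D)$.

{\bf(2)} Every $\F$-linear map $\varphi:\E^{k}\to\F^{n}$ has the form $\varphi(x)=\tau(xG)$ with $G\in\Mat_{k,n}(\E)$.
\end{lemma}

\begin{proof}
Sending $c\in\E$ to the functional $a\mapsto\tau(ca)$ gives an injective $\F$-linear map $\E\to\Hom_{\F}(\E,\F)$, which is bijective by dimension. Applying this to each of the $kn$ components $\E\to\F$ of $\varphi$ proves (2). The elements of $\rsupp(\alpha)$ are the coordinatewise images of $\alpha$ under the functionals $\E\to\F$. Hence $\rsupp(\alpha)=\tau(\E\alpha)$, and summing over $\alpha\in D$ proves (1).
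\end{proof}

\subsection{Complementary hyperplanes}

The following lemma is needed only for lower bounds.

\begin{lemma}
Let $W$ be a finite dimensional $\E$-vector space, and let $S\leqslant_{\F}W$ with $\dim_{\F}(S)=m$. Then $W=D\oplus S$ for some $\E$-hyperplane $D$ of $W$.
\end{lemma}

\begin{proof}
It is enough to find an $\E$-linear map $f:W\to\E$ which is injective on $S$, and to take $D=\ker(f)$. If $\E$ is finite, then each of the $|\E|-1$ non-zero vectors of $S$ is annihilated by a fraction $1/|\E|$ of all $f$, so some $f$ annihilates none of them.

Otherwise $\F$ is infinite. Choose $f$ with $\dim_{\F}(f(S))$ maximal, and suppose that $f(v)=0$ for some non-zero $v\in S$. Then $f(S)\neq\E$, so some $\E$-linear $g:W\to\E$ has $g(v)\notin f(S)$. Take $s_1,\dots,s_d\in S$ whose images under $f$ form a basis of $f(S)$. The elements
$$(f+tg)(s_1),\ \dots,\ (f+tg)(s_d),\ g(v)$$
are $\F$-independent for $t=0$. Since the minors of their coordinate matrix are polynomials in $t$, they are also independent for some non-zero $t\in\F$. As $g(v)=(f+tg)(t^{-1}v)$, they all lie in $(f+tg)(S)$, contrary to the choice of $f$.
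\end{proof}

\begin{remark}
Lemma 2.2 is a form of the theorem on codewords of full support, due to Jurrius and Pellikaan \cite{JP} for finite fields and to Berhuy, Fasel and Garotta \cite{BFG} in general (see also \cite[Theorem 4.1]{XKH}). Perturbing a map of maximal rank is a classical device (see, e.g., \cite{Fla}).
\end{remark}

\subsection{The $q$-binomial coefficient}

For $0\leqslant b\leqslant a$, the number of $b$-dimensional subspaces of an $a$-dimensional space over a field with $q$ elements is
\begin{equation}\label{bin}
\bin_{q}(a,b)=\prod_{i=1}^{b}\frac{q^{a-b+i}-1}{q^{i}-1}\leqslant\frac{q^{b(a-b)}}{\prod_{i=1}^{b}(1-q^{-i})},
\end{equation}
where the inequality comes from dropping the $-1$ in each numerator.

\section{Obstructions and $r$-minimal codes}

In this section, we express $r$-minimality as a property of the kernel of $\tau$.

\begin{definition}
An \textit{$r$-obstruction} in an $\E$-vector space is an $\F$-subspace $S$ with $\dim_{\F}(S)=m$ and $\dim_{\E}(\langle S\rangle_{\E})\leqslant r+1$.
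\end{definition}

In a space of dimension $k\geqslant r+1$, these are precisely the $m$-dimensional $\F$-subspaces of the $(r+1)$-dimensional $\E$-subspaces.

\begin{theorem}
For an $[n,k]$ code $C$, the following are equivalent:

{\bf(1)} $C$ is $r$-minimal;

{\bf(2)} $\mathbf{d}_{r+1}(C)\geqslant mr+1$;

{\bf(3)} $\tau$ vanishes on no $r$-obstruction in $C$.
\end{theorem}

\begin{proof}
$(2)\Longleftrightarrow(3)$\, By Lemma 2.1, an $(r+1)$-dimensional subcode $W$ has
$$\wt(W)=m(r+1)-\dim_{\F}(W\cap\ker(\tau)).$$
Thus $\wt(W)\leqslant mr$ if and only if $\tau$ vanishes on an $m$-dimensional $\F$-subspace of $W$.

$(2)\Longrightarrow(1)$\, Suppose that $B,D$ are $r$-dimensional subcodes with $\chi(B)\subsetneqq\chi(D)$. Pick $x\in B\setminus D$. The $(r+1)$-dimensional subcode $W=D+\E x$ has $\chi(W)=\chi(D)=\tau(D)$, so $\wt(W)\leqslant mr$.

$(1)\Longrightarrow(3)$\, Suppose that $\tau$ vanishes on an $m$-dimensional $\F$-subspace $S$ of an $(r+1)$-dimensional subcode $W$. Write $W=D\oplus S$ as in Lemma 2.2. Then $\tau(D)=\tau(W)$, that is, $\chi(D)=\chi(W)$. Choose a coordinate which is not identically zero on $W$, and let $B$ be its kernel in $W$. This coordinate vanishes on $\chi(B)$ but not on $\chi(W)$. Hence $B$ and $D$ are $r$-dimensional subcodes with $\chi(B)\subsetneqq\chi(D)$.
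\end{proof}

\begin{corollary}
An $[n,k]$ $r$-minimal code exists if and only if some $\F$-linear map $\varphi:\E^{k}\to\F^{n}$ vanishes on no $r$-obstruction in $\E^{k}$.
\end{corollary}

\begin{proof}
Given such a code with generator matrix $G$, take $\varphi(x)=\tau(xG)$ and use Theorem 3.1. Conversely, given $\varphi$, write $\varphi(x)=\tau(xG)$ by Lemma 2.1. For $x\neq0$, the line $\E x$ is an $r$-obstruction, so $xG\neq0$. Hence $x\mapsto xG$ is an $\E$-isomorphism onto an $[n,k]$ code, and this code satisfies (3) of Theorem 3.1.
\end{proof}

\begin{remark}
The equivalence of (1) and (2) is \cite[Theorem 4.4]{XKH}, which extends the case $r=1$ from \cite{BMN}. The passage through a pair $D\subseteq W$ with equal supports follows the second proof given in \cite{XKH}. The space $\ker(\varphi)$ is the usual dual (see \cite[Section 2]{Pol}) of the $\F$-span of the columns of $G$. Asking for a kernel that contains no member of a given family of subspaces is how Gruica, Ravagnani, Sheekey and Zullo relate evasiveness to the critical problem of Crapo and Rota in \cite[Section 2.4]{GRSZ}.
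\end{remark}

\begin{remark}
In \cite{XKH}, $\len(k,r)$ is also described as the least dimension of a \textit{linear cutting $r$-blocking set}. This is an $\F$-space $U$ of column vectors of length $k$ over $\E$ such that $\langle U\cap M\rangle_{\E}=M$ for every $\E$-subspace $M$ of codimension $r$. For completeness, we check that the two descriptions agree. Such a $U$ spans the whole space over $\E$, so we may restrict attention to the $\F$-span $U$ of the columns of a generator matrix $G$ of an $[n,k]$ code $C$. Let $M$ be the annihilator of an $r$-dimensional $A\leqslant_{\E}\E^{k}$, and put $D=AG$. A vector $u\in\F^{n}$ is orthogonal to $\chi(D)$ exactly when $Gu^{T}\in M$, and to $\rsupp(xG)$ exactly when $xGu^{T}=0$. So $\rsupp(xG)\subseteq\chi(D)$ if and only if $x$ annihilates $U\cap M$. Therefore $U\cap M$ fails to span $M$ if and only if $\chi(W)=\chi(D)$ for some $(r+1)$-dimensional subcode $W\supseteq D$. By the proof of Theorem 3.1, such a pair $D\subseteq W$ exists if and only if $C$ is not $r$-minimal.
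\end{remark}

\section{Minimal length of $r$-minimal codes}

\subsection{The value of $\len(k,r)$ for $m=r+2$}

The following theorem gives \eqref{cubic} when $r=1$.

\begin{theorem}
If $m=r+2$, then $\len(k,r)=(r+1)k$.
\end{theorem}

\begin{proof}
We use Corollary 3.1. Since $r+1=m-1$, an $r$-obstruction is an $m$-dimensional $\F$-subspace whose $\E$-span has dimension less than $m$. There is none inside $\F^{k}$, because $\F$-independent vectors of $\F^{k}$ are $\E$-independent. The quotient map $\E^{k}\to\E^{k}/\F^{k}\cong\F^{(m-1)k}$ thus shows that $\len(k,r)\leqslant(m-1)k$.

Now let $K$ be the kernel of an $\F$-linear map $\E^{k}\to\F^{n}$ with $n<(m-1)k$. Then $\dim_{\F}(K)\geqslant k+1\geqslant m$. Comparing dimensions, we see that the $\F$-linear map
$$K^{m}\longrightarrow\E^{k},\qquad(v_1,\dots,v_m)\longmapsto\omega_1v_1+\dots+\omega_mv_m$$
annihilates some non-zero $(v_1,\dots,v_m)$. Choose an $m$-dimensional $S\leqslant_{\F}K$ containing $v_1,\dots,v_m$. The displayed map sends $S^{m}$ onto $\langle S\rangle_{\E}$ and is not injective on $S^{m}$. Hence $\dim_{\F}(\langle S\rangle_{\E})<m^{2}$, and $S$ is an $r$-obstruction inside $K$.
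\end{proof}

\begin{remark}
An optimal code is generated by $(c_1I_k\mid\cdots\mid c_{m-1}I_k)$, where $c_1,\dots,c_{m-1}$ is a basis of the kernel of $\tau:\E\to\F$; indeed, the associated map $\varphi$ has kernel $\F^{k}$. So \eqref{cubic} needs no counting of codes. For $m=4$, Theorem 4.1 replaces the bound $\len(k,2)\geqslant2k+3$ of \cite[Theorem 5.3]{XKH} by the exact value $3k$. The underlying inequality, $\dim_{\F}(K)\leqslant k$ for $K$ free of obstructions, corresponds to the case $h=m-1$ of the bound for $h$-scattered subspaces in \cite[Theorem 2.3]{CMPZ}.
\end{remark}

\subsection{The upper bound for $\len(k,r)$}

We now prove \eqref{upper}. From the earlier sections we need only Lemma 2.1, inequality \eqref{bin}, and the ``if'' part of Corollary 3.1, which does not depend on Lemma 2.2.

\begin{theorem}
Suppose that $\E$ is finite, and let $n=mr+k(r+1)-r^{2}-2r$. Then an $[n,k]$ $r$-minimal code exists.
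\end{theorem}

\begin{proof}
Note that
\begin{equation}\label{n}
n-1=(r+1)(k-r-1)+mr.
\end{equation}
In particular $n\geqslant k$. If $m=1$, then $\chi(D)=D$ for all $D$, and any $[n,k]$ code will do. So let $m\geqslant2$, and put $q=|\F|$ and $Q=q^{m}\geqslant4$.

Let $N$ be the number of $r$-obstructions in $\E^{k}$. Each is obtained by choosing an $(r+1)$-dimensional $\E$-subspace and then an $m$-dimensional $\F$-subspace of it. By \eqref{bin} and \eqref{n},
$$N\leqslant\bin_{Q}(k,r+1)\,\bin_{q}(mr+m,m)\leqslant\frac{Q^{n}}{\prod_{i=1}^{r+1}(1-Q^{-i})\cdot\prod_{i=1}^{m}q(1-q^{-i})}.$$
The first product exceeds $1-\sum_{i\geqslant1}Q^{-i}\geqslant2/3$. In the second, every factor is at least $1$, and the factor with $i=2$ is at least $3/2$. Hence $N<Q^{n}$.

A uniformly random $\F$-linear map $\E^{k}\to\F^{n}$ vanishes on a given $m$-dimensional $\F$-subspace with probability $q^{-mn}=Q^{-n}$. So some map vanishes on no $r$-obstruction, and Corollary 3.1 completes the proof.
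\end{proof}

\begin{remark}
Union bounds were used for minimal codes in \cite{CCP,ABNR,XKH}. A product of two $q$-binomial coefficients also counts the bad relation spaces within the auxiliary field argument of \cite[Section 4]{Gia}. The proof above is short because all the bad events have the same probability, so that there is no sum over ranks, and because they already cover the event $\rank(G)<k$.
\end{remark}

\section{Two supplements}

First, counting parameters in place of subspaces removes the finiteness assumption.

\begin{proposition}
Theorem 4.2 also holds when $\E$ is infinite.
\end{proposition}

\begin{proof}
Identify $\E^{k}$ with $\F^{mk}$, and $\F$-linear maps $\E^{k}\to\F^{n}$ with matrices $M\in\Mat_{mk,n}(\F)$. Describe the two choices in the proof of Theorem 4.2 by reduced echelon matrices. For fixed pivots, these have at most $(r+1)(k-r-1)$ free entries in $\E$ and at most $m^{2}r$ free entries in $\F$, respectively. By \eqref{n}, there are therefore finitely many polynomial maps $\Sigma:\F^{m(n-1)}\to\Mat_{m,mk}(\F)$ such that each $r$-obstruction is the row space of some $\Sigma(t)$.

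Over an algebraic closure of $\F$, the pairs $(t,M)$ with $\rank(\Sigma(t))=m$ and $\Sigma(t)M=0$ form a variety of dimension at most $m(n-1)+(mk-m)n<mkn$. Its projection to the space of matrices $M$ thus lies in a hypersurface. As $\F$ is infinite, some $M$ with entries in $\F$ avoids these finitely many hypersurfaces, and Corollary 3.1 applies.
\end{proof}

Second, the right hand side of \eqref{upper} equals $(r+1)k+r(m-r-2)$. For finite fields and $m\geqslant r+2$, its first term is a lower bound.

\begin{proposition}
If $\E$ is finite and $m\geqslant r+2$, then $\len(k,r)\geqslant(r+1)k$.
\end{proposition}

\begin{proof}
Let $q=|\F|$, and let $\varphi:\E^{k}\to\F^{n}$ be $\F$-linear with $n<(r+1)k$. Its kernel $K$ satisfies
$$\dim_{\F}(K)>k(m-r-1)\geqslant(r+1)(m-r-1)\geqslant m-1.$$
For $c_0,\dots,c_r\in\E^{k}$, define the $\F$-linear map $P:\E\to\E^{k}$ by $P(a)=\sum_{i=0}^{r}a^{q^{i}}c_i$. The condition $\varphi\circ P=0$ consists of $mn$ linear equations in $m(r+1)k$ unknowns over $\F$, so it has a solution with $j\triangleq\dim_{\E}(\langle c_0,\dots,c_r\rangle_{\E})\geqslant1$.

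As $f$ runs over the $\E$-linear functionals on $\E^{k}$, the vectors $(f(c_0),\dots,f(c_r))$ fill a $j$-dimensional space. So one of them is non-zero and ends in $j-1$ zeros. For this $f$, the map $f\circ P$ is given by a non-zero polynomial of degree at most $q^{r+1-j}$, whence $\dim_{\F}(\ker(P))\leqslant r+1-j$. We can therefore enlarge $P(\E)$ to an $m$-dimensional $\F$-subspace of $K$ by adjoining at most $r+1-j$ vectors. Since the $\E$-span of $P(\E)$ has dimension at most $j$, the result is an $r$-obstruction, and Corollary 3.1 applies.
\end{proof}

\begin{remark}
The case $r=1$ of Proposition 5.2 is due to Giannoni \cite{Gia}. When $K$ spans $\E^{k}$ and $k\geqslant r+2$, the existence of the obstruction also follows from the bound for evasive subspaces in \cite[Corollary 4.9]{BCMT}. By \cite[Theorem 1.3]{Gia}, if $\E$ is finite, $1\leqslant r\leqslant m-2$ and $\gcd(m,r+1)=1$, then $[(r+1)k,k]$ $r$-minimal codes exist for all sufficiently large $k$. Proposition 5.2 shows that these codes are as short as possible.
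\end{remark}

\begin{thebibliography}{99}
\bibitem{ABN} G. N. Alfarano, M. Borello, A. Neri, A geometric characterization of minimal codes and their asymptotic performance, \textit{Adv. Math. Commun.} 16 (2022).
\bibitem{ABNR} G. N. Alfarano, M. Borello, A. Neri, A. Ravagnani, Linear cutting blocking sets and minimal codes in the rank metric, \textit{J. Combin. Theory Ser. A} 192 (2022); arXiv:2106.12465.
\bibitem{BCMT} D. Bartoli, B. Csajb\'{o}k, G. Marino, R. Trombetti, Evasive subspaces, \textit{J. Combin. Des.} 29 (2021); arXiv:2005.08401.
\bibitem{BMN} D. Bartoli, G. Marino, A. Neri, New MRD codes from linear cutting blocking sets, \textit{Ann. Mat. Pura Appl.} 202 (2023); arXiv:2209.02586.
\bibitem{BFG} G. Berhuy, J. Fasel, O. Garotta, Rank weights for arbitrary finite field extensions, \textit{Adv. Math. Commun.} 15 (2021); arXiv:1902.00733.
\bibitem{CCP} H. Chabanne, G. Cohen, A. Patey, Towards secure two-party computation from the wire-tap channel, in \textit{Information Security and Cryptology -- ICISC 2013}, Springer, 2014.
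\bibitem{CMPZ} B. Csajb\'{o}k, G. Marino, O. Polverino, F. Zullo, Generalising the scattered property of subspaces, \textit{Combinatorica} 41 (2021).
\bibitem{Fla} H. Flanders, On spaces of linear transformations with bounded rank, \textit{J. London Math. Soc.} 37 (1962).
\bibitem{Gia} A. Giannoni, Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields, arXiv:2611.08627, 2026.
\bibitem{GRSZ} A. Gruica, A. Ravagnani, J. Sheekey, F. Zullo, Generalised evasive subspaces, arXiv:2207.01027.
\bibitem{JP} R. Jurrius, R. Pellikaan, On defining generalized rank weights, \textit{Adv. Math. Commun.} 11 (2017); arXiv:1506.02865.
\bibitem{Mas} J. L. Massey, Minimal codewords and secret sharing, in \textit{Proc. 6th Joint Swedish--Russian Workshop on Information Theory}, 1993.
\bibitem{Pol} O. Polverino, Linear sets in finite projective spaces, \textit{Discrete Math.} 310 (2010).
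\bibitem{TQLZ} C. Tang, Y. Qiu, Q. Liao, Z. Zhou, Full characterization of minimal linear codes as cutting blocking sets, \textit{IEEE Trans. Inform. Theory} 67 (2021).
\bibitem{XKH} Y. Xu, H. Kan, G. Han, $r$-Minimal codes with respect to rank metric, arXiv:2408.15592, 2024.
\end{thebibliography}

\end{document}
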